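\documentclass{amsart}

\title{An elementary proof of Adachi's theorem on the non-ampleness of positive CR line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Thm*}{Theorem}
\newtheorem*{MainTheorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem*{Que}{Question}

\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\Cont{\mathcal{C}}
\def\CP{\mathbb{CP}}
\def\Aut{\mathrm{Aut}}
\def\dbar{\overline{\partial}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{abstract}
Adachi showed that the pull-back of a positive line bundle to the Levi-flat boundary
of certain holomorphic disc bundles is not ample with respect to smooth CR sections.
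We give a short proof of this theorem without $L^2$ estimates.
It rests on the maximum principle, the Riemann--Roch theorem on the base curve,
and Bol's identity for M\"obius transformations.
\end{abstract}

\maketitle


\section{Introduction}

A CR function on a Levi-flat manifold is holomorphic along the leaves,
while no equation governs it in the transverse direction.
The supply of global CR sections of a line bundle can therefore depend
on how much transverse regularity is required.
For any finite regularity, positivity gives enough sections.

\begin{Thm*}[Ohsawa--Sibony \cite{OS}; see also \cite{Oh}, \cite{HM}]
On a compact $\Cont^\infty$ Levi-flat CR manifold, a $\Cont^\infty$ CR line bundle
which is positive along leaves is $\Cont^\kappa$-ample for every finite $\kappa$.
\end{Thm*}

Here a CR line bundle is {\em positive along leaves} if it has a smooth hermitian metric
with positive curvature on every leaf. It is {\em $\Cont^\kappa$-ample} if each of its
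sufficiently high powers has finitely many $\Cont^\kappa$ CR sections
which embed the manifold in a projective space.
Adachi discovered that the theorem fails for $\kappa = \infty$.
The purpose of this paper is to give an elementary proof of his result.

\begin{MainTheorem}[cf.\ Adachi \cite{Ad}]
Let $\mathcal{D}$ be a holomorphic disc bundle over a compact Riemann surface $\Sigma$,
and let $M$ be its boundary in the associated flat ruled surface $\pi \colon X \to \Sigma$.
Assume that $\mathcal{D}$ has a harmonic section $h$ which is neither holomorphic
nor anti-holomorphic, and that $\rank_\R dh = 2$ at some point.
Then, for every positive line bundle $L$ over $\Sigma$, the CR line bundle $\pi^*L|M$
is positive along leaves and is not $\Cont^\infty$-ample.
In fact, for every $n$, all $\Cont^\infty$ CR sections of $(\pi^*L|M)^{\otimes n}$
are pull-backs of holomorphic sections of $L^{\otimes n}$.
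\end{MainTheorem}

In \cite{Ad} it is also assumed that $h$ is unique and that its rank is two on an open dense set;
we will use neither. The standard examples are the disc bundles whose holonomy is
a non-trivial quasiconformal deformation of the Fuchsian group uniformizing $\Sigma$
\cite[Example 3.2]{Ad}.

The proof in \cite{Ad}, which is the only earlier one we know, takes place on $X \setminus M$.
Both components are shown to be Takeuchi 1-complete,
by estimating the eigenvalues of a Levi form uniformly up to the boundary.
This provides complete K\"ahler metrics.
A CR section is then extended almost holomorphically,
and the extension is corrected by solving a $\dbar$-equation with weighted $L^2$ estimates
on each side of $M$.
Brinkschulte's later extension theorem in higher dimensions \cite[\S 7]{Bri}
also relies on such estimates.

Our proof differentiates along the circle fibers instead.
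Given a smooth CR section $s$, we multiply it by an auxiliary section $p$,
which is a polynomial of degree at most $2m$ in the fiber coordinate $\zeta$.
By Bol's identity, $\partial_\zeta^{2m+1}(ps)$ is again a CR section of a line bundle,
and for large $m$ the maximum principle forces it to vanish.
Hence $s$ is a quotient of two polynomials in $\zeta$.
Its poles would form a compact curve in $X \setminus M$,
which is ruled out by the maximum principle once more.

Several ingredients are known.
The plurisubharmonic function $\varphi$ of \S 3.3 is due to Diederich and Ohsawa \cite{DO},
and the absence of compact curves in our situation also follows from Barrett's Steinness theorem
\cite[Theorem 2]{Ba}.
The leafwise semi-positivity of the normal bundle in \S 3.2 is the one-dimensional case of
a result of Adachi, Lee and Seo \cite[Proposition 3.2]{ALS},
who follow an approach of Brunella \cite{Bru}.
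The use of a weight on $\Sigma$ to compensate for the degeneracy of $dh$
appears in \cite[\S 3.4]{Ad}.
Bol's identity comes from \cite{Bol}; see also \cite{GP}.
We prove what we need of all of these.
The new step is to combine Bol's identity with the auxiliary polynomial,
which replaces both Takeuchi 1-completeness and the $L^2$ theory.

The paper is arranged as follows.
In \S 2, we fix notation and state the two existence theorems on $\Sigma$ that we use.
In \S 3, we compute one Laplacian and apply the maximum principle twice.
In \S 4, we extend CR sections meromorphically to $X$.
In \S 5, we deduce Main Theorem and close with some remarks.


\section{Flat circle bundles and CR line bundles}

\subsection{Flat charts}
Throughout, $\Sigma$ is connected of genus $g$, and $\D$ is the unit disc.
The flat ruled surface $X$ is covered by {\em flat charts}
$(z, \zeta) \colon \pi^{-1}(U) \to U \times \CP^1$, in which
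$\mathcal{D} = \{ |\zeta| < 1 \}$ and $M = \{ |\zeta| = 1 \}$.
The fiber coordinates of two flat charts are related by $\hat\zeta = \gamma(\zeta)$,
where $\gamma \in \Aut(\D)$ is locally constant in $z$.
Composing $\zeta$ with a fixed element of $\Aut(\D)$ gives another flat chart.

The leaves of $M$ are locally given by $\zeta = \mathrm{const}$,
and $\pi$ restricts to a holomorphic covering map from each leaf onto $\Sigma$.
A section over $M$ of a holomorphic line bundle on $X$ is {\em CR}
if it is holomorphic along the leaves, that is, holomorphic in $z$ in each flat chart.

\subsection{The normal bundle}
Let $N$ be the holomorphic tangent bundle along the fibers of $\pi$.
Its restriction to $M$ is the complexified normal bundle of the foliation.
We express sections of $N^k = N^{\otimes k}$, $k \in \mathbb{Z}$, in the frame $(\partial/\partial\zeta)^k$.
The coefficients of a section in two flat charts then satisfy
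\begin{equation}
\label{transition}
\hat f(z, \gamma(\zeta)) = \gamma'(\zeta)^k f(z, \zeta).
\end{equation}
If $F$ is a holomorphic line bundle over $\Sigma$, the same rule holds for $\pi^*F \otimes N^k$,
with an extra factor which is a transition function of $F$ and so depends only on $z$.

For $m \geq 0$, the holomorphic sections of $(T\CP^1)^m$ are given by
the polynomials in $\zeta$ of degree at most $2m$. We call this space $P_{2m}$.
In particular, the rule \eqref{transition} with $k = m$ preserves $P_{2m}$.

\subsection{Bundles over the base}
We will use two classical facts on the compact Riemann surface $\Sigma$.
\begin{enumerate}
\item[(a)] A holomorphic vector bundle $E$ over $\Sigma$ satisfies the Riemann--Roch inequality
$\dim H^0(\Sigma, E) \geq \deg E + (1 - g) \rank E$; see \cite{Gu}.
\item[(b)] If $F$ is a holomorphic line bundle over $\Sigma$, every smooth real $(1,1)$-form
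with integral $2\pi \deg F$ is the curvature $i\partial\dbar\psi$
of a smooth hermitian metric on $F$, locally written as $e^{-\psi}$.
This is the solvability of the Poisson equation on $\Sigma$ for data of mean zero.
\end{enumerate}


\section{Holomorphic disc bundles with harmonic sections}

\subsection{Harmonic sections}
In a flat chart, a smooth section of $\mathcal{D}$ is a function $h(z)$ with values in $\D$.
It is {\em harmonic} if it is a harmonic map for the Poincar\'e metric:
\begin{equation}
\label{harmonic}
h_{z\bar z} + \frac{2 \bar h}{1 - |h|^2}\, h_z h_{\bar z} = 0.
\end{equation}
This equation is preserved by $\Aut(\D)$, by complex conjugation of $h$,
and by holomorphic substitutions $z = z(t)$.
Holomorphicity, anti-holomorphicity and $\rank_\R dh$ also refer to these local functions.
The rank is two exactly where $|h_z| \neq |h_{\bar z}|$.

Fix a harmonic section $h$, and put
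\[
\beta(z, \zeta) = \log \frac{|1 - \overline{h(z)} \zeta|^2}{1 - |h(z)|^2}
\qquad (|\zeta| \leq 1)
\]
in each flat chart. Every $\gamma \in \Aut(\D)$ satisfies
\begin{equation}
\label{moebius}
|1 - \overline{\gamma(\xi)} \gamma(\eta)|^2 = |\gamma'(\xi) \gamma'(\eta)| \, |1 - \bar\xi \eta|^2
\qquad (\xi, \eta \in \overline{\D}).
\end{equation}
Taking $(\xi, \eta) = (h, \zeta)$ and $(h, h)$, we see that under a change of flat chart
\begin{equation}
\label{cocycle}
\hat\beta(z, \gamma(\zeta)) = \beta(z, \zeta) + \log |\gamma'(\zeta)|.
\end{equation}

\begin{Lem}
\label{laplacian}
Let $t \mapsto (z(t), \zeta(t))$ be a holomorphic map from a neighborhood of $0$ into $\overline{\mathcal{D}}$,
written in a flat chart chosen so that $h(z(0)) = 0$.
Put $H(t) = h(z(t))$, $a = H_t(0)$, $b = H_{\bar t}(0)$ and $c = \zeta_t(0)$.
Then, at $t = 0$,
\[
\beta_{t \bar t} = |b - \zeta^2 \bar a|^2 + (1 - |\zeta|^4) |a|^2 - 2 \re (\bar a c).
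\]
\end{Lem}

\begin{proof}
Since $H(0) = 0$, equation \eqref{harmonic} gives $H_{t \bar t}(0) = 0$.
Expanding the logarithms,
\[
\beta = |H|^2 - 2 \re (\bar H \zeta) - \re (\bar H^2 \zeta^2) + O(|t|^3).
\]
Thus $\beta_{t \bar t} = |a|^2 + |b|^2 - 2 \re (\bar a c) - 2 \re (\bar a \bar b \zeta^2)$ at $t = 0$,
and we complete the square.
\end{proof}

\subsection{The maximum principle on leaves}

\begin{Prop}
\label{vanishing}
Suppose that $\rank_\R dh = 2$ at some point.
Then there is a constant $\mu > 0$ with the following property.
If $F$ is a holomorphic line bundle over $\Sigma$ and $k$ is a positive integer with $k > \mu \deg F$,
then every continuous CR section of $(\pi^*F \otimes N^{-k})|M$ is zero.
\end{Prop}

\begin{proof}
In this proof $\partial\dbar$ is taken along the leaves.
By \eqref{cocycle}, $i\partial\dbar\beta$ is a well-defined smooth leafwise form on $M$.
Lemma \ref{laplacian} with $|\zeta| = 1$ and $c = 0$ gives
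\[
\beta_{t \bar t} = |b - \zeta^2 \bar a|^2 \geq (|a| - |b|)^2.
\]
So this form is non-negative on $M$, and it is positive over the non-empty open set
$\Omega \subset \Sigma$ where $\rank_\R dh = 2$.
Choose a smooth $(1,1)$-form $\omega \geq 0$ on $\Sigma$ with compact support in $\Omega$
and with integral $2\pi$. By compactness, there is $\mu > 0$ such that
$\pi^*\omega \leq 2\mu \, i\partial\dbar\beta$ along all leaves.

Given $F$, use (b) to choose a metric $e^{-\psi}$ on $F$ with $i\partial\dbar\psi = (\deg F)\, \omega$. Then
\begin{equation}
\label{positive}
i\partial\dbar (2k\beta - \psi) \geq (k/\mu - \deg F)\, \pi^*\omega,
\qquad \text{where } k/\mu - \deg F > 0.
\end{equation}
Suppose that $v \not\equiv 0$ is a continuous CR section.
By \eqref{transition} and \eqref{cocycle},
\[
u = \log |v|^2 + 2k\beta - \psi
\]
is a well-defined continuous function $M \to [-\infty, \infty)$, so it attains a finite maximum.
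It is subharmonic along leaves by \eqref{positive}, hence constant on the leaf through a maximum point.
On that leaf $v$ has no zeros, so $\log |v|^2$ is harmonic, and therefore so is $2k\beta - \psi$.
But the leaf projects onto $\Sigma$, and this contradicts \eqref{positive} at a point where $\pi^*\omega > 0$.
\end{proof}

\subsection{The maximum principle on compact curves}

\begin{Prop}
\label{nocurve}
If $h$ is neither holomorphic nor anti-holomorphic,
then $X \setminus M$ contains no compact complex curve.
\end{Prop}

\begin{proof}
By \eqref{moebius} and \eqref{cocycle}, $\varphi = \beta - \log (1 - |\zeta|^2)$
is a well-defined smooth function on $\mathcal{D}$.
For a map into $\mathcal{D}$ as in Lemma \ref{laplacian}, put $\delta = 1 - |\zeta(0)|^2 > 0$.
Then, at $t = 0$,
\begin{equation}
\label{squares}
\varphi_{t \bar t} = \beta_{t \bar t} + \frac{|c|^2}{\delta^2}
= |b - \zeta^2 \bar a|^2 + \Bigl| \frac{c}{\delta} - \delta a \Bigr|^2 + 2 \delta |\zeta a|^2 \geq 0.
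\end{equation}

Suppose that $\mathcal{D}$ contains an irreducible compact curve,
and let $\nu \colon Y \to \mathcal{D}$ be its normalization.
Then $\varphi \circ \nu$ is subharmonic, hence constant.
So all three terms in \eqref{squares} vanish at every point of $Y$.
The last gives $\zeta a = 0$, and then the first gives $b = 0$, that is, $h_{\bar z} \overline{z_t} = 0$.
Since a disc contains no compact curve, $\pi \circ \nu \colon Y \to \Sigma$ is a branched covering.
Thus $h_{\bar z} = 0$ off a finite set, and $h$ is holomorphic, contrary to the assumption.

The other component $X \setminus \overline{\mathcal{D}}$ is a holomorphic disc bundle
with fiber coordinate $1/\zeta$.
The reflection $\zeta \mapsto 1/\bar\zeta$ commutes with $\Aut(\D)$,
so it carries $h$ to a section of this bundle, which reads $\bar h$ in the coordinate $1/\zeta$.
This section is harmonic and not holomorphic, and the same argument applies.
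\end{proof}


\section{Meromorphic extension theorem}

\begin{Thm}
\label{extension}
Suppose that $\mathcal{D}$ has a harmonic section with rank two at some point,
and let $\mu$ be as in Proposition \ref{vanishing}.
Let $F$ be a holomorphic line bundle over $\Sigma$,
and let $m$ be a positive integer with $m \geq \mu (\deg F + g)$.
Then every $\Cont^{2m+1}$ CR section of $\pi^*F|M$ extends to a meromorphic section
of $\pi^*F$ over $X$ which is holomorphic near $M$.
\end{Thm}

We prepare two lemmas.
On the circle $\zeta = e^{i\theta}$, write $\partial_\zeta = (i\zeta)^{-1} \partial/\partial\theta$.
This operator obeys the product and chain rules,
and it agrees with the complex derivative on restrictions of holomorphic functions.
The kernel of $\partial_\zeta^{2m+1}$ on the circle is $P_{2m}$,
because it contains $P_{2m}$ and has dimension at most $2m+1$.

\begin{Lem}[Bol's identity]
\label{bol}
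Let $G$ be a holomorphic line bundle over $\Sigma$,
and let $q$ be a $\Cont^{2m+1}$ CR section of $(\pi^*G \otimes N^m)|M$.
Then the local functions $\partial_\zeta^{2m+1} q$ define a continuous CR section of
$(\pi^*G \otimes N^{-m-1})|M$.
\end{Lem}

\begin{proof}
Each $\theta$-derivative is a locally uniform limit of difference quotients,
so $\partial_\zeta^{2m+1} q$ is holomorphic in $z$.
The transition functions of $G$ commute with $\partial_\zeta$,
and it remains to consider a change of fiber coordinate.
If $\hat f(\gamma(\zeta)) = \gamma'(\zeta)^m f(\zeta)$, the product and chain rules give
\[
\hat f^{(2m+1)}(\gamma(\zeta))
= \gamma'(\zeta)^{-m-1} f^{(2m+1)}(\zeta) + \sum_{j=0}^{2m} \lambda_j(\zeta) f^{(j)}(\zeta)
\]
with $\lambda_j$ independent of $f$.
For $f \in P_{2m}$ we have $\hat f \in P_{2m}$, so the sum vanishes.
Since the derivatives of order $0, \dots, 2m$ of such an $f$ can be prescribed freely at any point,
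all $\lambda_j$ are zero. What is left is \eqref{transition} with $k = -m-1$.
\end{proof}

The point of the next lemma is that $A$ does not depend on $m$.

\begin{Lem}
\label{auxiliary}
Let $A$ be a holomorphic line bundle of degree $g$ over $\Sigma$.
For every $m \geq 0$, the bundle $\pi^*A \otimes N^m$ has a holomorphic section $p \not\equiv 0$ over $X$.
\end{Lem}

\begin{proof}
The rule \eqref{transition} with $k = m$ defines a vector bundle $V$ over $\Sigma$ with fiber $P_{2m}$.
A holomorphic section of $A \otimes V$ is the same thing as a holomorphic section of $\pi^*A \otimes N^m$.
The transition matrices of $V$ are locally constant, so $\deg V = 0$. By (a),
\[
\dim H^0(\Sigma, A \otimes V) \geq (2m+1) g + (1 - g)(2m+1) > 0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{extension}]
Let $s$ be the given CR section. Take $A$ and $p$ from Lemma \ref{auxiliary},
and put $G = A \otimes F$ and $q = ps$.
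By Lemma \ref{bol}, $\partial_\zeta^{2m+1} q$ is a continuous CR section of $(\pi^*G \otimes N^{-m-1})|M$.
As $m + 1 > \mu \deg G$, Proposition \ref{vanishing} yields
\[
\partial_\zeta^{2m+1} q = 0.
\]
Hence $q = \sum_{j=0}^{2m} q_j(z) \zeta^j$ in each flat chart.
The $q_j$ are holomorphic, being the Fourier coefficients of $q(z, e^{i\theta})$.
By the identity theorem, the transition relations between these polynomials
extend from $|\zeta| = 1$ to all $\zeta$.
So $q$ extends to a holomorphic section of $\pi^*G \otimes N^m$ over $X$.
The quotient $S = q/p$ is a meromorphic section of $\pi^*F$,
and it equals $s$ on the dense subset $\{ p \neq 0 \}$ of $M$.

It remains to show that $S$ is holomorphic near each point $x \in M$.
Write $S = f_1/f_2$ near $x$, where $f_1$ and $f_2$ are holomorphic with relatively prime germs at $x$.
Since $\dim X = 2$, they have no common zero near $x$, except possibly $x$ itself.
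By continuity, $f_1 = s f_2$ on $M$.
Therefore $f_2$ has no zero on $M \setminus \{x\}$ near $x$.

Suppose that $f_2(x) = 0$, and parametrize a branch of the curve $\{ f_2 = 0 \}$
by an injective holomorphic map $t \mapsto (z(t), \zeta(t))$ sending $0$ to $x$.
The function $\zeta(t)$ is constant or open, and $|\zeta(0)| = 1$.
In either case $|\zeta(t)| = 1$ for some arbitrarily small $t \neq 0$.
This gives zeros of $f_2$ on $M \setminus \{x\}$ arbitrarily near $x$, a contradiction.
Hence $f_2(x) \neq 0$.
\end{proof}


\section{Proof of Main Theorem}

\begin{proof}[Proof of Main Theorem]
Since $\pi$ is a local biholomorphism on each leaf,
a metric of positive curvature on $L$ pulls back to a metric with positive curvature along the leaves.

Let $s$ be a $\Cont^\infty$ CR section of $(\pi^*L|M)^{\otimes n}$.
By Theorem \ref{extension} with $F = L^{\otimes n}$, it extends to a meromorphic section $S$ over $X$
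whose polar set is disjoint from $M$.
That set is either empty or a compact curve, so it is empty by Proposition \ref{nocurve}.
Thus $S$ is holomorphic on $X$.
In a local frame pulled back from $\Sigma$, it is constant on each fiber $\CP^1$,
and so it is the pull-back of a holomorphic section of $L^{\otimes n}$.
A map to a projective space defined by such sections is constant on the circle fibers of $M$,
and cannot be an embedding.
\end{proof}

\begin{Rem}
The proof needs only that $s$ is of class $\Cont^{2m+1}$ with $m = \lceil \mu (n \deg L + g) \rceil$.
It therefore also recovers the bound $O(n)$, observed in \cite[\S 5]{Ad},
for the regularity beyond which the CR sections of $(\pi^*L|M)^{\otimes n}$
form a finite dimensional space.
\end{Rem}

\begin{Rem}
Poles do occur in Theorem \ref{extension} when $h$ is holomorphic or anti-holomorphic.
In that case $h$ or its reflection is a holomorphic section $\Delta \subset X \setminus M$ of $\pi$,
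and $\mathcal{O}(\Delta) \otimes \pi^*L^{\otimes n}$ is very ample for large $n$.
Its sections are meromorphic sections of $\pi^*L^{\otimes n}$ with poles only on $\Delta$,
so $\pi^*L|M$ is then $\Cont^\infty$-ample.
\end{Rem}

Adachi asked in \cite[\S 5]{Ad} for a proof of Main Theorem that does not look at the Stein filling.
Above, the fiberwise rationality of CR sections is proved on $M$ and $\Sigma$ alone,
and $X \setminus M$ is needed only to exclude poles.
On the other hand, Lemma \ref{bol} depends on the holonomy being M\"obius.
Our method therefore does not give the extension theorem of \cite[\S 4]{Ad}
for general Levi-flat hypersurfaces with Takeuchi 1-complete complement.

\begin{Que}
Is there a substitute for Lemmas \ref{bol} and \ref{auxiliary} on flat circle bundles
whose holonomy consists of arbitrary smooth diffeomorphisms,
provided that the normal bundle is positive along leaves?
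\end{Que}


\end{document}
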